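\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{definition}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{exs}{Examples}
\newtheorem*{out}{Outline}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb RP}
\newcommand{\CP}{\mathbb CP}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{Poincar\'e duality and exponential periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

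\begin{abstract}
Klein and Richter asked which suspensions $\Sigma^jK$ of a finite complex become Poincar\'e duality spaces after one cell is attached. They found arithmetic progressions of solutions. We show that for large $j$ every other solution has the form $j=2^k-c$ and comes from a stable homotopy class of $K$ that extends over $\RP^2$, that is, has order two. Conversely, a class that extends over $\RP^\infty$, and has a duality as root invariant, gives a solution for every large $k$.

Behind this is a theorem about Hopf invariants near the stable range. It extends Adams' Hopf invariant one theorem, in large dimensions, and Mahowald's family $\eta_k$ to all stems and all finite complexes.
\end{abstract}
\maketitle

\section{Introduction}

This paper takes up a problem studied by Klein and Richter \cite{KR1,KR2}, which goes back to Hodgson. A finite Poincar\'e duality space $X$ of dimension $n\ge3$ has the homotopy type of $L\cup_\alpha D^n$ with $\dim L<n$. The complex $L$ is its \emph{spine}.

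\begin{ques}
Given a connected finite complex $K$, for which $j$ is $\Sigma^jK$ a spine?
\end{ques}

Throughout, $\pi_*$ means stable homotopy. A \emph{duality} of $L$ is an $S$-duality map $u\in\pi_n(L\wedge L)$. We call $u$ \emph{quadratic} if it is the transfer of an element of $\pi_n(D_2L)$, where $D_2L=(L\wedge L)_{hC_2}$. It is shown in \cite{KR2} that quadratic dualities produce arithmetic progressions of solutions $j$, by way of James periodicity.

There are solutions of another kind. The complex, quaternionic and octonionic projective planes are examples, and by Adams' theorem \cite{Ad1} these do not recur. Others do recur, at exponentially growing intervals; the last section of \cite{KR1} discusses this observation of Mahowald. Our aim is to explain where such solutions come from.

Let $\sigma$ be the sign representation of $C_2$. For $i\in\Z$ put
$$P_iK=(S^{i\sigma}\wedge K\wedge K)_{hC_2}.$$
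For $K=S^0$ this is the stunted projective spectrum $P_i=\RP_i^\infty$. There is a projection $P_iK\to P_{i+1}K$ with fiber $\Sigma^iK\wedge K$, so each $u\in\pi_d(K\wedge K)$ determines a class $[u]_i\in\pi_{d+i}(P_iK)$. The diagonal of $K$ and Lin's map $S^{-1}\to P_i$ give homomorphisms
$$\Delta_i\colon\pi_s(K)\to\pi_{s-1}(P_iK).$$
We say that $u$ is a \emph{root invariant} of $\beta\in\pi_s(K)$ if
$$\Delta_i(\beta)=[u]_i\ne0\qquad\text{for }i=s-1-d.$$
This forces $2s\le d$. For spheres it is Mahowald's definition \cite{MR}. Finally, $\beta$ \emph{extends over $\RP^n$} if it is the restriction to the bottom cell of a stable map $\Sigma^{s-1}\RP^n\to K$. For $n=2$ this just says that $2\beta=0$.

\begin{bigthm}\label{A}
Let $K$ be a connected finite complex which is not acyclic. The following hold for all sufficiently large $j$.
\begin{enumerate}
\item Suppose $\Sigma^jK$ is a spine. Then either $\Sigma^jK$ has a quadratic duality, or some duality $u\in\pi_d(K\wedge K)$ is a root invariant of a class $\beta\in\pi_s(K)$ which extends over $\RP^2$, and $j+d-s$ is a power of two.
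\item Conversely, $\Sigma^jK$ is a spine if it has a quadratic duality. It is also a spine if some duality $u\in\pi_d(K\wedge K)$ is a root invariant of a class $\beta\in\pi_s(K)$ which extends over $\RP^\infty$, and $j+d-s$ is a power of two.
\end{enumerate}
\end{bigthm}

The first part holds uniformly in $K$. If $X^n=L\cup D^n$ is $(r-1)$-connected and $n\le3r-3$, its reduced diagonal factors uniquely through a duality $u_X\colon S^n\to L\wedge L$. This is the intersection form of $X$ at the level of stable homotopy.

\begin{bigthm}\label{B}
Fix $w\ge0$. For all sufficiently large $r$, every $(r-1)$-connected finite Poincar\'e space $X$ of dimension $n=2r+w$, with spine $L$, satisfies one of the following.
\begin{enumerate}
\item The duality $u_X$ is quadratic.
\item There is a power of two $N$ with $n/2\le N\le n-r$ such that $u_X$ is a root invariant of an element of order two in $\pi_{n-N}(L)$.
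\end{enumerate}
\end{bigthm}

\begin{rems}
(1). For $w=0$ the group in the second alternative is torsion free. One recovers, for large $r$, Adams' theorem that the intersection form is even.

\smallskip\noindent
(2). In the first alternative, $L$ is also the spine of a Poincar\'e space with trivial Spivak fibration (Corollary \ref{criterion}), and hence of a closed PL manifold \cite{Br}.

\smallskip\noindent
(3). Whether $\Sigma^jK$ has a quadratic duality depends only on $j$ modulo a power of two. The integer $d$ is determined by $K$, and $1\le s\le d/2$. So Theorem \ref{A} involves only finitely many arithmetic and geometric progressions.

\smallskip\noindent
(4). The proofs give no explicit meaning to ``sufficiently large.''
\end{rems}

\begin{exs}
(1). Every class $\gamma\eta$ extends over $\RP^\infty$. So does $\gamma\nu$ if $2\gamma=0$ (Lemma \ref{examples}). The class $\kappa\nu\in\pi_{17}(S^0)$ is of the second type and not of the first \cite{To}.

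\smallskip\noindent
(2). The bottom class of $K=\RP^2$ extends over $\RP^2$. Whether it is a value of the homomorphism $W_k$ in Theorem \ref{D} below is the strong Kervaire invariant problem \cite{BJM}, and for large $k$ the answer is no \cite{HHR}. Thus $\RP^\infty$ cannot be replaced by $\RP^2$ in that theorem. We do not determine what happens for all the classes lying between the two conditions.
\end{exs}

When the two conditions agree, the Question is answered for all large $j$. Here is one such case.

\begin{bigcor}\label{C}
Suppose in Theorem \ref{A} that the reduced homology of $K$ is torsion free and lies in six consecutive degrees. Then for large $j$, the complex $\Sigma^jK$ is a spine if and only if it has a quadratic duality, or some duality $u\in\pi_d(K\wedge K)$ is a root invariant of a multiple of $\eta$ in $\pi_s(K)$ with $j+d-s$ a power of two.
\end{bigcor}

\subsection*{The relationship with the EHP sequence}
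A class $f\in\pi_m(K)$ has James--Hopf invariants $h_j(f)\in\pi_m(P_jK)$. In the metastable range, $h_j(f)$ is the obstruction to representing $f$ by a map $S^{m+j}\to\Sigma^jK$. If $m-j$ is bounded, these obstructions vanish for large $m$ unless $m$ is near a power of two (Theorem \ref{hopf}). The next theorem describes them in the remaining stems, and is the heart of the paper.

\begin{bigthm}\label{D}
Let $K$ be a finite based complex and $s$ an integer. For all large $k$ there is a homomorphism
$$W_k\colon\pi_{2^k+s-1}(K)\to\pi_s(K)$$
with the following properties.
\begin{enumerate}
\item For each $i$, once $k$ is large enough, James periodicity carries $h_{2^k+i}(f)$ to $\Delta_i(W_kf)$ for all $f$.
\item Every class in the image of $W_k$ extends over $\RP^2$.
\item For large $k$, every class that extends over $\RP^\infty$ is in the image of $W_k$.
\end{enumerate}
\end{bigthm}

Take $K=S^0$. For $s=0$, part (2) is the nonexistence of elements of Hopf invariant one in large dimensions. For $s=1$, part (3) is Mahowald's family $\eta_k$ \cite{Ma}.

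\begin{bigcor}\label{E}
\textup{(1)} Fix $b$. For every sufficiently large $m$, twice any element of the stable $m$-stem desuspends to $S^{m-b}$.

\textup{(2)} Let $\beta\in\pi_s(S^0)$ be nonzero and extend over $\RP^\infty$, and suppose its root invariants lie in the $t$-stem. For all large $k$, the stem $2^k+s-1$ contains an element, not divisible by two, which desuspends to $S^{2^k+s-t}$ and no further. Its Hopf invariant there is a root invariant of $\beta$.
\end{bigcor}

\begin{bigcor}\label{F}
Let $\alpha\in\pi_t(S^0)$ and let $n$ be sufficiently large. The order of the Whitehead product $[\iota_n,\alpha]$ is the order of $[\alpha]_n\in\pi_{n+t}(P_n)$ or half of it. Suppose $[\alpha]_n\neq0$. For $[\iota_n,\alpha]$ to vanish, it is necessary that $\alpha$ be a root invariant of some $\beta\in\pi_s(S^0)$ of order two, with $n+t+1-s$ a power of two. It is sufficient that such a $\beta$ extend over $\RP^\infty$.
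\end{bigcor}

These Whitehead products have been computed class by class for $t\le13$; see Golasi\'nski and Mukai \cite{GM} and the references there. For instance $[\iota_n,\nu]=0$ when $n=2^k-3$, which is the case $\beta=\eta$. That root invariants behave specially in the EHP sequence was explained by Mahowald and Ravenel \cite{MR}. Nervo \cite{Ne} treats the metastable range, and root invariants beyond spheres, by means of the Tate diagonal.

Part (3) of Theorem \ref{D} rests on Mahowald's construction with Brown--Gitler spectra, in the dual form used by Hunter and Kuhn \cite{HK}. What we add there is the computation of the Hopf invariants. For part (2) we compare a James periodicity class with its image under the Tate-valued Frobenius of Nikolaus and Scholze \cite{NS}. The ratio is a cannibalistic class in the sense of Bott, with coefficients in a Postnikov section of the sphere. We compute it modulo $4$, and the Segal conjecture shows that no information is lost. The method is in the spirit of Adams and Atiyah \cite{AA}.

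\begin{out}
Section 2 translates the Question into one about Hopf invariants. Section 3 sets up James periodicity, and Section 4 draws consequences from the Segal conjecture. Section 5 computes the cannibalistic class, and Section 6 applies it to projective space. Theorem \ref{D} is proved in Section 7, and the remaining results in Section 8. Section 9 is an appendix on stunted projective spectra with $2$-adic index.

Actions of $C_2$ on spectra are understood in the Borel sense. A finite spectrum is \emph{$w$-short} if its cells lie in dimensions $-w,\dots,w$. An integer is \emph{sufficiently even} if it is divisible by a sufficiently large power of two. We suppress the signs caused by permuting suspension coordinates, which affect none of the statements.
\end{out}

\section{A criterion for Poincar\'e duality}

For a spectrum $F$ with $C_2$-action, write $F[i]=(S^{i\sigma}\wedge F)_{hC_2}$. Thus $P_iZ=(Z\wedge Z)[i]$ for any spectrum $Z$, while $F[i]=F\wedge P_i$ if the action is trivial. The inclusion $a\colon S^0\to S^\sigma$ gives a cofiber sequence
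\begin{equation}\label{cof}
\Sigma^iF\to F[i]\xrightarrow{a}F[i+1]\to\Sigma^{i+1}F,
\end{equation}
whose last map is the transfer. We refer to the iterates of $a$ as \emph{projections}. Since $D_2(\Sigma^jK)\simeq\Sigma^jP_jK$, a duality $u$ of $K$ suspends to a quadratic duality of $\Sigma^jK$ if and only if $[u]_{j-1}=0$.

For $f\in\pi_m(K)$ and $j\ge1$, the class $h_j(f)\in\pi_m(P_jK)$ is the image of $f$ under the James--Hopf map $Q\Sigma^jK\to QD_2(\Sigma^jK)$. We use two standard facts \cite{Ku,Mi}.

\smallskip\noindent
(H1). The function $h_j$ is a homomorphism, it projects to $h_{j+1}$, and it is natural for maps of spaces $\Sigma^jK\to\Sigma^jK'$.

\smallskip\noindent
(H2). If $B$ is $(r-1)$-connected, the James--Hopf maps form a homotopy commutative square
$$\begin{CD}
\Omega\Sigma B@>H>>Q(B\wedge B)\\
@VVV@VVV\\
QB@>>>QD_2B,
\end{CD}$$
and both rows have fiber $B$ in dimensions $\le3r-3$. In particular, if $\Sigma^jK$ is $(r-1)$-connected and $m+j\le3r-3$, then $f$ is represented by a map $S^{m+j}\to\Sigma^jK$ exactly when $h_j(f)=0$.

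\begin{lem}\label{ehp}
Fix $w$, and let $j$ be sufficiently large. Let $\dim K\le w$, $d\le w$, $f\in\pi_{d+j-1}(K)$ and $u\in\pi_d(K\wedge K)$. There is a map $\alpha\colon S^{d+2j-1}\to\Sigma^jK$ with stable class $f$ and $H(\alpha)=u$ if and only if $h_{j-1}(f)=[u]_{j-1}$.
\end{lem}

\begin{proof}
Take $B=\Sigma^{j-1}K$ in (H2). The square is homotopy cartesian in a range that includes dimension $d+2j$, and its right side is induced by the first map of \eqref{cof}. Apply the Mayer--Vietoris sequence.
\end{proof}

By \cite[Thm.~5.14]{BS}, the reduced diagonal of the mapping cone $X$ of $\alpha$ factors through $H(\alpha)$. Hence $X$ is a Poincar\'e space if and only if $H(\alpha)$ is a duality, and then $u_X=H(\alpha)$; see \cite[\S2]{KR1}. This gives the following.

\begin{cor}\label{criterion}
With $w,j,K,d$ as above, a duality $u\in\pi_d(K\wedge K)$ is the intersection form of a Poincar\'e space with spine $\Sigma^jK$ if and only if $[u]_{j-1}$ is in the image of $h_{j-1}$. If $[u]_{j-1}=0$, the attaching map can be chosen stably trivial, so that the Spivak fibration is trivial.\qed
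\end{cor}

\section{James periodicity}

Let $R$ be a commutative ring spectrum with trivial action. An \emph{$R$-orientation of period $N$} is an equivariant map $U\colon S^{N\sigma}\to\Sigma^NR$ whose underlying map is the unit. It determines an equivalence
$$U\cap\colon R\wedge F[i+N]\to\Sigma^NR\wedge F[i],$$
which is natural in $F$ and commutes with projections. Orientations can be multiplied. Two of the same period differ by a unit of $R^0(BC_2)$.

Let $E_e=\tau_{\le e}\Sph$, an $E_\infty$-ring. An $E_e$-orientation of period $N$ is a Thom class for $N$ times the canonical line bundle on $\RP^\infty$, and it suffices to construct it over $\RP^{e+1}$. There the bundle is trivial if $N$ is sufficiently even \cite{Ad2}. For each $e$, fix an orientation $U$ whose period $N_0$ is a power of two. For multiples $N$ of $N_0$ put $U_N=U^{N/N_0}$.

\begin{lem}\label{compat}
If $e'\ge e$ and $N$ is sufficiently even, then $E_{e'}\to E_e$ carries $U_N$ to $U_N$.
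\end{lem}

\begin{proof}
At a common period the two orientations differ by an element of $1+\widetilde E_e^0(\RP^\infty)$. This is a finite $2$-group by the Atiyah--Hirzebruch spectral sequence. Pass to a suitable power.
\end{proof}

Suppose $F$ is connective and $Y$ is a finite spectrum of dimension at most $i+N+e$. Then maps from $Y$ to $F[i+N]$ and to $\Sigma^NF[i]$ are unchanged on smashing the targets with $E_e$. So $U_N\cap$ induces the \emph{James isomorphism} \cite{Ja}
$$J\colon[Y,F[i+N]]\cong[\Sigma^{-N}Y,F[i]].$$
It is natural in $F$, commutes with projections, and takes $[u]_{i+N}$ to $[u]_i$. By Lemma \ref{compat}, any two choices of $e$ give the same $J$ when $N$ is sufficiently even. In every use of $J$ below, $\dim Y-i-N$ is bounded in advance.

\section{The Segal conjecture}

There is a natural equivalence $F^{tC_2}\simeq\holim_{i\to-\infty}\Sigma F[i]$ \cite[\S16]{GrM}. The Tate diagonal $\Delta\colon Z\to(Z\wedge Z)^{tC_2}$ of a spectrum $Z$ therefore has components
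$$\Delta_i\colon\Sigma^{-1}Z\to P_iZ,$$
natural for all stable maps. For $Z=\Sph$ we write $\ell_i\colon S^{-1}\to P_i$. For a space $K$, the map $\Delta_i$ is $1\wedge\ell_i$ followed by the map $K\wedge P_i\to P_iK$ induced by the diagonal.

We use the Segal conjecture in the following form: \emph{if $Z$ is bounded below, then $\Delta$ is a $2$-adic completion} \cite[Thm.~III.1.7]{NS}. This is due to Lin \cite{Li} for the sphere, and to Lun\o e-Nielsen and Rognes \cite{LR} for spectra of finite type.

\begin{lem}[Jones \cite{Jo}]\label{jones}
If $\beta\in\pi_s(Z)$ and $i\ge-s$, then $\Delta_i(\beta)=0$.
\end{lem}

\begin{proof}
By naturality it comes from $\pi_{s-1}(P_iS^s)=\pi_{-1}(P_{i+s})=0$.
\end{proof}

\begin{lem}\label{ghost}
Let the cells of a finite spectrum $Y$ lie in a set of $n$ dimensions. A composite of $n$ maps, each zero on homotopy groups in those dimensions, annihilates every map out of $Y$.
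\end{lem}

\begin{proof}
The first map kills the restriction to the lowest cells, which form a wedge of spheres. Collapse these cells and use induction.
\end{proof}

\begin{lem}\label{towers}
Let $Z\simeq\holim_{i\to-\infty}Z_i$, where $Z$ and all the $Z_i$ have finite homotopy groups. Fix $w$.
\begin{enumerate}
\item For $i\ll0$, the map $[Y,Z]\to[Y,Z_i]$ is injective for all $w$-short $Y$.
\item For each $i$ there is an $i'\le i$ such that $[Y,Z_{i'}]$ and $[Y,Z]$ have the same image in $[Y,Z_i]$ for all $w$-short $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The cofibers $C_i$ of $Z\to Z_i$ have finite homotopy groups and trivial homotopy limit. So each tower $\pi_p(C_i)$ is pro-zero. By Lemma \ref{ghost}, for each $i$ there is an $i'$ such that $C_{i'}\to C_i$ annihilates all maps from $(w+1)$-short spectra. Applied to $Y$, this gives (2). Applied to $\Sigma Y$, it shows that the boundary $[\Sigma Y,C_{i'}]\to[Y,Z]$ is zero, which gives (1).
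\end{proof}

By the Segal conjecture, the lemma applies to $\Sigma^{-1}M\to M\wedge P_i$ for a Moore spectrum $M=\Sph/2^r$. It also applies to $\Delta_i\colon\Sigma^{-1}Z\to P_iZ$ whenever $Z$ is bounded below and its homotopy groups are finite $2$-groups.

\begin{prop}\label{detect}
Fix $w$ and $M=\Sph/2^r$. There is a $c\ge0$ such that for all large $e$, with $T=E_e^{tC_2}$, the composite
$$[Y,\Sigma^{-1}M]\xrightarrow{\ell_{-c}}[Y,M\wedge P_{-c}]\xrightarrow{\text{\rm unit}}[Y,T\wedge M\wedge P_{-c}]$$
is injective for all $w$-short $Y$.
\end{prop}

\begin{proof}
Choose $c$ by Lemma \ref{towers} so that the first map is injective, and put $Z=M\wedge P_{-c}$. By the same lemma, $[Y,Z]\to[Y,\Sigma P_iZ]$ is injective for some $i$ independent of $Y$. As $P_iZ$ is bounded below, the map
\begin{equation}\label{inj}
[Y,Z]\to[Y,E_e\wedge\Sigma P_iZ]
\end{equation}
is then injective for large $e$.

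Consider the functor $\Theta(Z)=(E_e\wedge Z\wedge Z)^{tC_2}$, with trivial action on $E_e$. It is exact, because its cross term is the Tate construction of an induced spectrum; compare \cite[Prop.~III.1.1]{NS}. It therefore has an assembly map
$$T\wedge Z=\Theta(\Sph)\wedge Z\to\Theta(Z).$$
The Tate diagonal and the unit of $E_e$ give a natural transformation $Z\to\Theta(Z)$. Assembly is natural in the exact functor, so this transformation factors as $Z\to T\wedge Z\to\Theta(Z)$. Hence \eqref{inj} factors through $[Y,T\wedge Z]$.
\end{proof}

\section{A cannibalistic class}

Fix $E=E_e$ with its orientation $U$ of period $N_0$, and put $T=E^{tC_2}$. There are two ring maps
$$\can,\varphi\colon E\to T.$$
The first is $E\to E^{hC_2}\to E^{tC_2}$. The second is the Tate-valued Frobenius \cite[\S IV.1]{NS}. Both are natural in the $E_\infty$-ring $E$. For $H=H\F_2$ one has $\pi_*H^{tC_2}=\F_2[t^{\pm1}]$, and $\varphi$ induces the total Steenrod square $\sum\Sq^it^{-i}$ on cohomology \cite[Thm.~IV.1.15]{NS}.

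Let $\Lambda=T^0(BC_2)$. This commutative ring acts on the spectra $T\wedge F[i]$, compatibly with projections. Define a unit $\omega\in\Lambda$ by
$$\varphi(U)=\omega\cdot\can(U).$$
Let $\chi=U\circ a^{N_0}\in E^{N_0}(BC_2)=\pi_{-N_0}(E^{hC_2})$ be the Euler class. Its image $\theta\in\pi_{-N_0}(T)$ is a unit, since $a$ and $U\cap$ both induce equivalences on Tate constructions. Put
$$z=\theta^{-1}\can(\chi)\in\Lambda.$$
The action of $z^n$ is the projection $a^{nN_0}$ followed by an equivalence. So for a map $\xi$ into $T\wedge F[i]$,
\begin{equation}\label{za}
z^n\xi=0\quad\Longleftrightarrow\quad\xi\text{ projects to zero in }T\wedge F[i+nN_0].
\end{equation}

\begin{lem}\label{omega}
Let $n$ be a sufficiently large power of two.
\begin{enumerate}
\item For odd $q>0$, we have $\omega^{qn}-1\equiv z^n\cdot(\text{a unit})\pmod{2\Lambda}$.
\item We have $\omega^n-1\equiv z^{n/2}(2+z^{n/2})\pmod{4\Lambda}$.
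\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda_\Z$ and $\Lambda_H$ be the analogues of $\Lambda$ for $H\Z$ and $H$. We first show that the kernel $I$ of $\Lambda\to\Lambda_H$ is nilpotent. The kernel of $\Lambda_\Z\to\Lambda_H$ is $2\Lambda_\Z$, which vanishes because $\pi_0H\Z^{tC_2}=\Z/2$. Hence the elements of $I$ come from $(\tau_{\ge1}E)^{tC_2}$. The multiplication $(\tau_{\ge1}E)^{\wedge(e+1)}\to E$ is null for reasons of connectivity, and the Tate construction is lax monoidal. So $I^{e+1}=0$.

Let $x$ generate $H^1(BC_2)$. In $\Lambda_H=\F_2[[x/t]]$, the image of $z$ is $(x/t)^{N_0}$. The image of $\omega$ is the total Stiefel--Whitney class
$$(1+x/t)^{N_0}=1+(x/t)^{N_0}.$$
Thus $\omega-1-z\in I$. It follows that $\omega^n\equiv1+z^n\pmod{2\Lambda}$ for every power of two $n>e$.

Now $(1+z^n)^q-1\equiv z^n(1+z^ng(z))$ modulo $2$, for a polynomial $g$. The second factor restricts to $1$ at the basepoint of $BC_2$, so it is a unit. This proves (1). Squaring the congruence for $n/2$ gives $\omega^n\equiv(1+z^{n/2})^2\pmod{4\Lambda}$, which is (2).
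\end{proof}

\begin{prop}\label{key}
Let $w,M,c,e$ be as in Proposition \ref{detect}. Let $N=2^vq$, with $q>0$ odd and $v$ sufficiently large. Suppose $Y$ is $w$-short, and that maps
$$y\colon\Sigma^NY\to M\wedge P_{N-l},\qquad\beta\colon Y\to\Sigma^{-1}M$$
satisfy $U_N\cap y=\ell_{-l}\beta$ in $[Y,E\wedge M\wedge P_{-l}]$.
\begin{enumerate}
\item If $l\ge2^v+c$, then $\beta=0$.
\item If $q=1$ and $l\ge N/2+c$, then $2\beta=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi$ be the image of $\ell_{-l}\beta$ in $[Y,T\wedge M\wedge P_{-l}]$, and put $n=2^v/N_0$. Both $y$ and $\ell_{-l}\beta$ are defined over the sphere, where $\can$ and $\varphi$ agree. Applying the two ring maps to the hypothesis gives
$$\can(U_N)\cap y=\xi=\varphi(U_N)\cap y.$$
Therefore
\begin{equation}\label{fixed}
(\omega^{qn}-1)\xi=0.
\end{equation}
The group $[Y,\Sigma^{-1}M]$ is a finite $2$-group, and the hypothesis is preserved when $y$ and $\beta$ are multiplied by the same integer. Let $\xi_c$ be the projection of $\xi$ to $T\wedge M\wedge P_{-c}$. By Proposition \ref{detect}, $\xi_c$ has the same order as $\beta$.

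(1). If $\beta\ne0$, we may assume it has order two. Then \eqref{fixed} and Lemma \ref{omega}(1) give $z^n\xi=0$. By \eqref{za}, $\xi$ projects to zero in $T\wedge M\wedge P_{2^v-l}$. Since $2^v-l\le-c$, we get $\xi_c=0$, a contradiction.

(2). If $2\beta\ne0$, we may assume $\beta$ has order four. Then \eqref{fixed} and Lemma \ref{omega}(2) give $z^{n/2}(2+z^{n/2})\xi=0$. Since $N/2-l\le-c$, it follows from \eqref{za} that
$$(2+z^{n/2})\xi_c=0.$$
For $v$ large we have $N/2\ge c$, so $\ell_{N/2-c}$ is null. Thus $z^{n/2}\xi_c=0$, again by \eqref{za}. Hence $2\xi_c=0$, a contradiction.
\end{proof}

\section{Maps into projective space}

\begin{thm}\label{core}
Fix $b\ge0$. For all sufficiently large $m$ the following holds. Let $Y$ be a finite spectrum with cells in dimensions $m-b,\dots,m$. Suppose the projection $\bar y\colon Y\to P_{m-b}$ of a map $y\colon Y\to P_b$ is nonzero. Then there is a power of two $N$ with $-1\le m-N<b$,and a map $\beta\colon\Sigma^{-N}Y\to S^{-1}$, such that
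$$2\beta=0\qquad\text{and}\qquad J\bar y=\ell_{m-b-N}\circ\beta.$$
\end{thm}

\begin{proof}
The inequalities on $N$ will follow from the rest, because $\beta$ and $\ell_{m-b-N}$ must be nonzero.

Suppose there are counterexamples for infinitely many $m$. Passing to a subsequence, we may assume that $m$ has constant parity and converges to a $2$-adic integer $\zeta$. Let $b'\in\{b,b+1\}$ be such that $m-b'$ is odd. Let $\tilde y\ne0$ be the projection of $y$ to $P_{m-b'}$. The homology of $P_{m-b'}$, with any coefficients, is killed by $2$. By the Atiyah--Hirzebruch spectral sequence, $[Y,P_{m-b'}]$ is killed by $2^r$, where $r=(b+2)^2$.

If $\zeta\notin\Z$, then Proposition \ref{adic} in the appendix shows that $\tilde y=0$ for large $m$ in the subsequence. So $\zeta\in\Z$. Put $N=m-\zeta=2^vq$ with $q$ odd; then $v\to\infty$ along the subsequence. The spectrum $Y'=\Sigma^{-N}Y$ is $w$-short, where $w=|\zeta|+b$. Let $M=\Sph/2^{r+2}$, and write $y_M$ for $y$ followed by $P_b\to M\wedge P_b$.

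\smallskip\noindent
\emph{Step 1: constants.} We make the following choices in order. None depends on $m$ or $Y$.

Choose $c$ and $e$ by Proposition \ref{detect}, and put $E=E_e$. Choose $l_1>w+e+1$. For $l\ge l_1$, the fiber of $E\wedge M\wedge P_{-l}\to E\wedge M\wedge P_{-l_1}$ has no homotopy above dimension $e-l_1<-w$. Hence
\begin{equation}\label{deep}
[Y',E\wedge M\wedge P_{-l}]\to[Y',E\wedge M\wedge P_{-l_1}]\quad\text{is injective.}
\end{equation}
By Lemma \ref{towers}(2), choose $l_2\ge l_1$ so that $[Y',M\wedge P_{-l_2}]$ and $[Y',\Sigma^{-1}M]$ have the same image in $[Y',M\wedge P_{-l_1}]$. Finally choose $e'\ge\max(e,w+l_2)$.

\smallskip\noindent
\emph{Step 2: a class with finite coefficients.} Let $m$ be large, and put $l=N-b\ge l_2$, so that $P_b=P_{N-l}$. Project $y_M$ to $M\wedge P_{N-l_2}$ and apply the James isomorphism defined by $E_{e'}$. By the choice of $l_2$ there is a map $\beta_1\colon Y'\to\Sigma^{-1}M$ with
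\begin{equation}\label{b1}
Jy_M=\ell_{-l_1}\beta_1\quad\text{in }[Y',M\wedge P_{-l_1}].
\end{equation}
By Lemma \ref{compat} and \eqref{deep}, we have $U_N\cap y_M=\ell_{-l}\beta_1$ in $[Y',E\wedge M\wedge P_{-l}]$. So Proposition \ref{key} applies.

If $q\ge3$, then $l\ge3\cdot2^v-b\ge2^v+c$, so $\beta_1=0$. Since $-l_1\le\zeta-b'$, equation \eqref{b1} then shows that $\tilde y$ is divisible by $2^{r+2}$, and hence zero. This is false. Therefore $N$ is a power of two. As $l\ge N/2+c$, we get $2\beta_1=0$.

\smallskip\noindent
\emph{Step 3: an integral class.} The reduction map $M\to M'=\Sph/2^{r+1}$ has degree two on the top cell. Since $2\beta_1=0$, the image of $\beta_1$ in $[Y',\Sigma^{-1}M']$ has zero Bockstein. So it is the reduction of a map $\beta_2\colon Y'\to S^{-1}$, and $2\beta_2=2^{r+1}\gamma$ for some $\gamma$. Put $\beta=\beta_2-2^r\gamma$, so that $2\beta=0$.

By \eqref{b1}, the difference $J\tilde y-\ell_{\zeta-b'}\beta$ is divisible by $2^r$. It lies in $[Y',P_{\zeta-b'}]\cong[Y,P_{m-b'}]$, which is killed by $2^r$. So it vanishes. Projecting to $P_{\zeta-b}$, we see that $m$ was not a counterexample.
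\end{proof}

\section{Proof of Theorem \ref{D}}

We first pass from $P_i$ to $P_iK$.

\begin{thm}\label{hopf}
Fix $w$. For all sufficiently large $m$ the following holds. Let $K$ be a finite based complex of dimension $\le w$, let $j\ge m-w$, and suppose $f\in\pi_m(K)$ has $h_j(f)\ne0$. Then $m=N+s-1$, where $N$ is a power of two and $0\le2s\le m-j$. Moreover there is a class $\beta\in\pi_s(K)$ with
$$2\beta=0\qquad\text{and}\qquad Jh_j(f)=\Delta_{j-N}(\beta).$$
\end{thm}

\begin{proof}
We may take $K$ to be a simplicial complex. Let $\delta\colon K\to K\wedge K$ be the diagonal. Its cofiber $C$ is a $C_2$-complex of dimension $\le2w$, free away from the basepoint. Put $q=2w+1$. The map $a^q\colon C\to S^{q\sigma}\wedge C$ is equivariantly null, since its target is $2w$-connected. Hence $a^q\colon K\wedge K\to S^{q\sigma}\wedge K\wedge K$ factors stably and equivariantly as
$$K\wedge K\xrightarrow{\rho}S^{q\sigma}\wedge K\xrightarrow{\delta}S^{q\sigma}\wedge K\wedge K.$$

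Put $b=q+1$ and $y=\rho_*h_1(f)\in\pi_m(K\wedge P_b)$. Regard $y$ as a map $Y\to P_b$, where $Y=\Sigma^mDK$ and $DK$ is the Spanier--Whitehead dual. The cells of $Y$ lie in dimensions $m-w,\dots,m$. By (H1), $h_j(f)$ is obtained from $\bar y\in\pi_m(K\wedge P_{m-b})$ by applying $\delta_*$ and projecting. So $\bar y\ne0$.

Theorem \ref{core} now gives $N$ and a class $\beta\in[\Sigma^{-N}Y,S^{-1}]=\pi_s(K)$, with $2\beta=0$ and $J\bar y=(1\wedge\ell_{m-b-N})\beta$. Apply $\delta_*$, which commutes with $J$, and project. This gives the formula for $Jh_j(f)$. As $\beta\ne0$, we have $s\ge0$. Lemma \ref{jones} gives $j-N\le-s-1$, which says $2s\le m-j$.
\end{proof}

\begin{proof}[Proof of parts \textup{(1)} and \textup{(2)} of Theorem \ref{D}]
Let $G\subset\pi_s(K)$ be the finite subgroup killed by two. For large $r$ it injects into $\pi_s(K\wedge\Sph/2^r)$. Apply Lemma \ref{towers}(1) to $K\wedge\Sph/2^r$ and use naturality. We find an $i_0$ such that $\Delta_{i_0}$ is injective on $G$.

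Fix $i$, and let $N=2^k$ be large. Then $N$ is the only power of two within a given bounded distance of $N+s-1$. By Theorem \ref{hopf}, $Jh_{N+i}(f)\in\Delta_i(G)$ for every $f\in\pi_{N+s-1}(K)$. Define $W_kf\in G$ by
$$Jh_{N+i_0}(f)=\Delta_{i_0}(W_kf).$$
This is a homomorphism, and (2) holds by construction. For $i\ge i_0$, statement (1) follows by projection. For $i<i_0$ and $k$ large, write $Jh_{N+i}(f)=\Delta_i(\beta')$ with $\beta'\in G$. Projection to $P_{i_0}K$ shows that $\beta'=W_kf$.
\end{proof}

The next lemma is Mahowald's construction; compare \cite{HK}.

\begin{lem}\label{mahowald}
For $N=2^k\ge16$ there is a class $x_k\in\pi_N(\RP^{N/4})$ with the following property. In the mapping cone of $x_k\colon S^N\to\RP^\infty$, the operation $\Sq^N$ is nonzero on the bottom class.
\end{lem}

\begin{proof}
Work at the prime $2$. Let $V$ be the Snaith summand of weight $N/8$ in $\Omega^2S^9$. Its cells lie in dimensions $7N/8,\dots,N-1$, and $H^{N-1}(V;\F_2)=\F_2$. Mahowald \cite{Ma} constructs a map $g\colon V\to S^0$ such that $\Sq^N$ is nonzero on the bottom class of its cone. The operations $\Sq^{2^i}$ with $i<k$ vanish on that class for degree reasons. So the conjugate of $\Sq^N$ is also nonzero on it. Put $V^*=\Sigma^NDV$, which has cells in dimensions $1,\dots,N/8$. Dually, $\Sq^N$ is nonzero on the bottom class in the cone of $Dg\colon S^N\to V^*$.

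By \cite{BP}, $V$ is the $7N/8$-fold suspension of the Brown--Gitler spectrum $B(N/16)$. The map $B(n)_{2n}(Z)\to H_{2n}(Z;\F_2)$ is onto for every space $Z$ \cite{BG}. Hence there is a map $V^*\to\RP^\infty$ which pulls $x^{N/8}$ back nontrivially. Since $x^{N/8}$ is a Steenrod operation applied to $x\in H^1$, this map is also nonzero on $x$. It factors through $\RP^{N/4}$. Let $x_k$ be its composite with $Dg$.
\end{proof}

\begin{proof}[Proof of part \textup{(3)} of Theorem \ref{D}]
There are only finitely many classes to consider, so we treat one. Let $\beta\ne0$ extend over $\RP^\infty$. Then $s\ge1$, as $\pi_0(K)$ is torsion free. Put $Z=\Sigma^{s-1}\RP^\infty$, let $\varepsilon$ generate $\pi_s(Z)=\Z/2$, and choose a stable map $g\colon Z\to K$ with $g\varepsilon=\beta$. Regard $x_k$ as an element of $\pi_{N+s-1}(Z)$. We claim that for each $i$ and all large $k$,
\begin{equation}\label{xk}
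Jh_{N+i}(x_k)=\Delta_i(\varepsilon).
\end{equation}

It suffices to consider $i\le-s-1$. By Lemma \ref{towers}(2), there is an $i'\le i$ such that the image of $\pi_{s-1}(P_{i'}Z)$ in $\pi_{s-1}(P_iZ)$ is generated by $\Delta_i(\varepsilon)$. For large $k$ the class $Jh_{N+i'}(x_k)$ is defined and projects to the left side of \eqref{xk}. So the left side is either $\Delta_i(\varepsilon)$ or zero. If it were zero, then $h_{N-s-1}(x_k)=0$. By (H2), $x_k$ would be represented by a map of spaces into $\Sigma^{N-s-1}Z$. The bottom class of that space has degree $N-1$, so $\Sq^N$ would vanish on it in the mapping cone. This contradicts Lemma \ref{mahowald}, and proves \eqref{xk}.

Put $f=gx_k$ and $j=N+i_0$. For large $k$ we have $j+s-1+N/4\le2j-2$. By the Freudenthal theorem, the restriction of $\Sigma^jg$ to $\Sigma^{j+s-1}\RP^{N/4}$ is then represented by a map of spaces. Since $x_k$ factors through this skeleton, (H1) gives $h_j(f)=(g\wedge g)_*h_j(x_k)$. By \eqref{xk} and the naturality of $J$ and $\Delta$, we get $Jh_j(f)=\Delta_{i_0}(\beta)$. Thus $W_kf=\beta$.
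\end{proof}

\begin{lem}\label{examples}
For $\gamma\in\pi_*(K)$, the class $\gamma\eta$ extends over $\RP^\infty$. If $2\gamma=0$, so does $\gamma\nu$.
\end{lem}

\begin{proof}
The transfer $\RP^\infty\to S^0$ restricts to $\eta$ on $S^1$. This proves the first statement.

For the second, let $M=\Sph/2$, with inclusion $\iota\colon S^0\to M$ and pinch map $p\colon\Sigma^{-1}M\to S^0$. Since $\gamma$ extends over a suspension of $M$, it suffices to extend $\iota\nu\in\pi_3(M)$. Let $\tau$ be the composite $\Sigma\RP^\infty\to\Sigma\CP^\infty\to S^0$ of complexification and the circle transfer. The latter is an odd multiple of $\nu$ on $\Sigma\CP^1$. So $\tau$ restricts to $\nu p$ on $\Sigma\RP^2=\Sigma^2M$.

By Lin's theorem, $[\Sigma\RP^\infty,S^0]\cong\pi_1(\RP^\infty_+)=(\Z/2)^2$. Hence $2\tau=0$, and $\tau$ lifts through $p$ to a map $\Sigma\RP^\infty\to\Sigma^{-1}M$. On $\Sigma^2M$, this lift differs from $\nu\wedge1_M$ by a map factoring through $S^{-1}$. On the bottom cell, the difference comes from an element of $\pi_3(S^0)$ killed by two. Such an element is divisible by two, so it vanishes in $\pi_3(M)$. Thus the lift restricts to $\iota\nu$.
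\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{A}]
Choose a prime $p$ for which $\widetilde H_*(K;\F_p)\ne0$. Let $d$ be the sum of the least and greatest degrees in which this homology is nonzero. Every duality of $K$ lies in $\pi_d(K\wedge K)$, and every Poincar\'e space with spine $\Sigma^jK$ has dimension $d+2j$.

(1). If $\Sigma^jK$ is a spine, Corollary \ref{criterion} gives a duality $u$ and a class $f\in\pi_{d+j-1}(K)$ with $h_{j-1}(f)=[u]_{j-1}$. If this is zero, then $u$ suspends to a quadratic duality. Otherwise, Theorem \ref{hopf} gives a power of two $N=j+d-s$ and a class $\beta\in\pi_s(K)$ of order two such that
$$\Delta_{s-1-d}(\beta)=J[u]_{j-1}=[u]_{s-1-d}\neq0.$$
So $u$ is a root invariant of $\beta$.

(2). The quadratic case is Corollary \ref{criterion}. In the other case $1\le s\le d/2$, so only finitely many $s$ occur. Write $j+d-s=2^k$. By Theorem \ref{D}, for large $k$ there is an $f$ with $W_kf=\beta$, and
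$$Jh_{j-1}(f)=\Delta_{s-1-d}(\beta)=J[u]_{j-1}.$$
Apply Corollary \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Poincar\'e duality, $L$ has a cell structure with cells in dimensions $r,\dots,r+w$. By the Freudenthal theorem, $L\simeq\Sigma^jK$, where $j=r-w-2$ and $K$ has cells in dimensions $w+2,\dots,2w+2$. The duality $u_X$ is the suspension of some $u\in\pi_d(K\wedge K)$, with $d=n-2j=3w+4$.

Now argue as in part (1) of Theorem \ref{A}. The thresholds in Corollary \ref{criterion} and Theorem \ref{hopf} depend only on $w$. If $u_X$ is not quadratic, then $u$ is a root invariant of a class $\beta\in\pi_s(K)$ of order two, where $s=n-j-N$. Root invariants are compatible with suspension, through the equivalence $P_i(\Sigma^jK)\simeq\Sigma^jP_{i+j}K$. So we may regard $\beta$ as an element of $\pi_{n-N}(L)$. Since it is nonzero, $n-N\ge r$. The inequality $2s\le d$ says that $n\le2N$.
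\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $r$ be the least degree of nonzero reduced homology. Then $d\le2r+5$, so a class $\beta$ as in Theorem \ref{A}(1) has $s\le r+2$. Stably, $K$ has a cell structure with zero cellular differential. As $\beta$ is torsion, its Hurewicz image is zero, so it comes from the $(s-1)$-skeleton. That skeleton is a wedge of spheres of dimensions $s-1$ and $s-2$. Therefore $\beta$ is a multiple of $\eta$, and it extends over $\RP^\infty$ by Lemma \ref{examples}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
By Theorem \ref{hopf}, $h_{m-b}(2f)=0$ for large $m$. Now (1) follows from (H2).

For (2), choose $f$ with $W_kf=\beta$. It is not divisible by two, since $2W_k=0$. Put $i=s-1-t$, so that $\Delta_i(\beta)\ne0$ and $\Delta_{i+1}(\beta)=0$. Then $h_{2^k+i}(f)\ne0$ and $h_{2^k+i+1}(f)=0$. The assertions follow from (H2) and Lemma \ref{ehp}.
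\end{proof}

\begin{proof}[Proof of Corollary \ref{F}]
By the metastable EHP sequence, $[\iota_n,\alpha]=0$ if and only if $\alpha$ is the Hopf invariant of a map $S^{2n+t+1}\to S^{n+1}$. By Lemma \ref{ehp}, this happens if and only if $[\alpha]_n$ lies in the image of $h_n\colon\pi_{n+t}(S^0)\to\pi_{n+t}(P_n)$. So the order of $[\iota_n,\alpha]$ is the order of $[\alpha]_n$ modulo that image. Theorem \ref{hopf} shows that the image is killed by two, and also gives the necessary condition. Theorem \ref{D} gives the sufficient one.
\end{proof}

\section{Appendix: projective spectra with \texorpdfstring{$2$}{2}-adic index}

We prove here the vanishing statement used in Section 6. It is a variant of Lin's theorem, and follows from the same algebra.

Let $A$ be the mod $2$ Steenrod algebra, and let $A_r$ be the subalgebra generated by $\Sq^1,\dots,\Sq^{2^r}$. For a $2$-adic integer $\zeta$, let $V(\zeta)$ be the $A$-module with a basis element $x^{\zeta+i}$ in each degree $i\in\Z$, and with
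$$\Sq^px^{\zeta+i}=\binom{\zeta+i}{p}x^{\zeta+i+p}.$$
As an $A_r$-module it depends only on $\zeta$ modulo $2^{r+1}$. Lin, Davis, Mahowald and Adams \cite[Lemmas 1.3 and 1.4]{LDMA} give isomorphisms, for integers $m$,
\begin{equation}\label{ldma}
\Tor^{A_r}(\F_2,V(m))\cong\bigoplus_{i\equiv-1-m\ (2^{r+1})}\Sigma^i\Tor^{A_{r-1}}(\F_2,\F_2).
\end{equation}
Under these, for $r'\ge r$ the map to $\Tor^{A_{r'}}(\F_2,V(m))$ kills the $i$-th summand unless $i\equiv-1-m\pmod{2^{r'+1}}$.

\begin{lem}\label{tor}
If $\zeta\notin\Z$, then $\Tor^A(\F_2,V(\zeta))=0$.
\end{lem}

\begin{proof}
Fix $r$ and a bidegree $(s,t)$. Since $A_{r-1}$ is finite, only finitely many $i$ have $\Tor^{A_{r-1}}_{s,t-i}(\F_2,\F_2)\ne0$. As $\zeta\notin\Z$, we can choose $r'\ge r$ so that none of these is congruent to $-1-\zeta$ modulo $2^{r'+1}$. Apply \eqref{ldma} with an integer $m\equiv\zeta\pmod{2^{r'+1}}$. It shows that
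$$\Tor^{A_r}_{s,t}(\F_2,V(\zeta))\to\Tor^{A_{r'}}_{s,t}(\F_2,V(\zeta))$$
is zero. Finally, $\Tor^A$ is the colimit of the groups $\Tor^{A_r}$.
\end{proof}

\begin{prop}\label{adic}
Let $\zeta\notin\Z$ be a $2$-adic integer, and let $b\ge0$ be such that $\zeta-b$ is odd. There is a $D\ge b$ with the following property. For every integer $m$ sufficiently close to $\zeta$, and every finite spectrum $Y$ with cells in dimensions $m-b,\dots,m$, the projection $[Y,P_{m-D}]\to[Y,P_{m-b}]$ is zero.
\end{prop}

\begin{proof}
By Lemma \ref{ghost} it suffices to prove the following. Given $p$ and $D_0$ with $\zeta-D_0$ odd, the map
\begin{equation}\label{last}
\pi_{m+p}(P_{m-D})\to\pi_{m+p}(P_{m-D_0})
\end{equation}
is zero for large $D$ and all $m$ close to $\zeta$.

The target is a finite $2$-group, and $H^*(P_{m-D_0};\F_2)$ is free over $A_0$. By Adams' vanishing theorem \cite{Ad3}, the nonzero elements of the target have Adams filtration at most some $s_0$, which depends only on $p+D_0$.

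Let $V_D\subset V(\zeta)$ be the submodule in degrees $\ge-D$. Each group $\Tor^A_{s,t}(\F_2,V_D)$ is finite, and their colimit over $D$ vanishes by Lemma \ref{tor}. Dually, for each $D$ there is a $D'$ such that
$$\Ext_A^{s,s+p}(V_{D'},\F_2)\to\Ext_A^{s,s+p}(V_D,\F_2)$$
is zero for all $s\le s_0$. These groups depend only on the modules through degree $s_0+p$. In that range, $V_{D'}$ agrees with $\Sigma^{-m}H^*(P_{m-D'};\F_2)$ when $m$ is close to $\zeta$.

So on $\pi_{m+p}$, the projection $P_{m-D'}\to P_{m-D}$ takes classes of Adams filtration $\ge s$ to classes of filtration $\ge s+1$, for every $s\le s_0$. A composite of $s_0+1$ such projections, ending at $P_{m-D_0}$, gives \eqref{last}.
\end{proof}

\end{document}
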